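% Claude. Autonomous unpublished manuscript
%&amstex

\documentstyle{amsppt}
\NoRunningHeads
\magnification=1200
\pagewidth{32pc}
\pageheight{42pc}

\define\bc{\Bbb C}
\define\bz{\Bbb Z}
\define\br{\Bbb R}
\define\gl{\frak{gl}}
\define\Tr{\operatorname{Tr}}
\define\rad{\operatorname{rad}}
\define\diag{\operatorname{diag}}

\topmatter
\title Unitarizable highest weight modules for $\gl_n$ over quantum tori and involutive algebras\endtitle

\abstract
We classify the unitarizable highest weight modules of $\gl_n(A)$, relative to the upper triangular subalgebra, for all $n$, all signatures and all weights. Here $A$ is any unital $*$-algebra, except that for the signatures $(1,n-1)$ and $(n-1,1)$ with $n\geq 3$ its largest commutative quotient is assumed to be spanned by unitaries. All quantum tori with their standard involution are covered. In particular the free field module of Gao and Zeng for $\widetilde{\gl_2(\bc_q)}$ is unitarizable if and only if $\mu>0$ and $q=1$, which corrects their criterion. If $q$ is not a root of unity, we show further that the root vectors act trivially on every unitary module of positive energy for this real form.
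\endabstract
\endtopmatter

\document

\subhead\S 0. Introduction\endsubhead

\medskip

The basic extended affine Lie algebras of type $A$ are built from matrices over a quantum torus (see [AABGP] and [BGK]). An involution of the torus and a sequence of signs determine a real form of type $\frak u(p,r)$. Taking the upper triangular matrices as a Borel subalgebra in the sense of [JK1], one may ask which highest weight modules are unitarizable for this real form. The question makes sense for $\gl_n(A)$ over any $*$-algebra $A$.

For $A=\bc$ the answer is due to Enright-Howe-Wallach [EHW] and Jakobsen [J]. The affine case was treated by Jakobsen-Kac [JK1, JK2] and Chari-Pressley [CP]. There one finds tensor products of evaluation modules and, for $\frak{su}(1,n-1)$, modules attached to positive measures. Janssens-Neeb [JN] classified the bounded irreducible unitary representations for compact real forms over commutative continuous inverse algebras. Unitarity of a different class of modules over quantum tori, the integrable ones with non-zero central charge, was studied in [CT].

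For noncommutative $A$ with a trace, Jakobsen-Kac [JK2] computed the contravariant form for $n=2$. The same form occurs in \'Sniady's work [S] on quadratic white noise. He observed that it need not be positive and asked for non-trivial noncommutative examples in which it is positive definite. Gao and Zeng [GZ], following Wakimoto, realized a family of highest weight $\widetilde{\gl_2(\bc_q)}$-modules with a parameter $\mu$ by free fields. Their Theorem 4.8 asserts that, for every $q$ with $|q|=1$, the module is unitarizable exactly when $\mu>0$. The construction was carried to higher rank in [Z1, Z2].

In this paper we determine the unitarizable highest weight modules. The main result is Theorem 4.1. It says that their weights are the sums of weights of three kinds: those of one-dimensional modules, those pulled back from the list of [EHW, J] along finite dimensional representations of $A$, and, when $\min(p,r)=1$, those given by positive functionals on the largest commutative quotient of $A$. No topology on $A$ and no boundedness of the traces is assumed, with one exception. When $\min(p,r)=1$ and $n\geq3$ we need the commutative quotient to be spanned by unitaries, as it is for quantum tori (see Remark 4.3).

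It follows that the criterion of [GZ] is correct for $q=1$ and false for every other $q$. Proposition 2.9 gives explicit vectors of negative square norm, independently of the classification. Corollary 4.5 gives the correct criterion for all ranks and nullities, and Corollary 4.4 describes all the algebras and traces that \'Sniady asked about. The key step is Theorem 3.6: positivity on the first two levels already forces the noncommutative part of $A$ to be finite dimensional, modulo the radical of the trace. Finally, Theorem 5.3 shows that for an irrational quantum torus nothing is gained by replacing the highest weight vector with a space of arbitrary dimension.

\medskip

{\it All algebras are complex, and hermitian forms are linear in the second variable. For the standard facts on $C^*$-algebras and von Neumann algebras used below we refer to} [T].

\bigskip

\subhead\S 1. Lie algebras and unitary weights\endsubhead

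\medskip

Let $A$ be a unital associative algebra with an antilinear anti-involution $*$. Denote by $I(A)$ the ideal generated by all commutators. A trace is a linear functional $\tau$ with $\tau(ab)=\tau(ba)$. It is hermitian if $\tau(a^*)=\overline{\tau(a)}$, and positive if $\tau(a^*a)\geq0$ for all $a$. For a positive trace put $\|a\|=\tau(a^*a)^{1/2}$. By the Cauchy-Schwarz inequality, $\rad\tau=\{a:\|a\|=0\}$ is a two-sided $*$-ideal on which $\tau$ vanishes. We call $\tau$ faithful if $\rad\tau=0$.

Let $n\geq2$, and let $E_{ij}(a)\in\gl_n(A)$ have the entry $a$ in position $(i,j)$ and zeros elsewhere. For $\varepsilon\in\{\pm1\}^n$ define an antilinear anti-involution by
$$\omega(E_{ij}(a))=\varepsilon_i\varepsilon_jE_{ji}(a^*).\tag 1.1$$
We normalize $\varepsilon_1=1$. We say that $\varepsilon$ has signature $(p,r)$ if it consists of $p\geq1$ plus signs followed by $r\geq0$ minus signs. The case of [GZ] is the signature $(1,1)$.

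A character of the upper triangular subalgebra $\Cal B$ has the form $X\mapsto\sum_i\lambda_i(X_{ii})$, where the $\lambda_i$ are traces. A contravariant hermitian form which is non-zero on a highest weight vector can exist only if these traces are hermitian. So by a {\it weight} we mean an $n$-tuple $\lambda=(\lambda_1,\dots,\lambda_n)$ of hermitian traces.

The module induced from $\lambda$, with generator $v$, has a unique hermitian form such that $(v,v)=1$ and $(Xw,w')=(w,\omega(X)w')$. The form is computed by commuting the factors into triangular order. In particular, the square norm of a fixed noncommutative polynomial in elements $E_{ij}(a_\alpha)$, applied to $v$, is a universal polynomial in the values of the $\lambda_i$ on words in the $a_\alpha$ and $a_\alpha^*$. We call $\lambda$ {\it unitary} if the form is positive semidefinite, that is, if the irreducible quotient is unitarizable.

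\proclaim{Lemma 1.2} {\rm(i)} For any hermitian trace $\theta$, the weight $(\theta,\dots,\theta)$ is unitary. A sum of unitary weights is unitary.

{\rm(ii)} If $J$ is a $*$-ideal, a weight for $A/J$ is unitary if and only if its pull-back to $A$ is unitary.

{\rm(iii)} A unitary weight remains unitary if we delete some indices from $\lambda$ and $\varepsilon$, or restrict it to $eA$ for a central projection $e$.
\endproclaim
\demo{Proof} For (i) use the one-dimensional module $X\mapsto\theta(\Tr X)$ and tensor products. In (ii) one form is the pull-back of the other along a surjection. In (iii), $v$ is a highest weight vector for the corresponding $\omega$-stable subalgebra. \qed\enddemo

\proclaim{Lemma 1.3} Suppose that $A$ has a faithful positive trace. Let $I$ be a $*$-ideal of $A$, and let $F$ be a finite dimensional $*$-ideal of $I$. Then $F$ is $*$-isomorphic to a direct sum of matrix algebras, and $F=eA$ for a central projection $e$ of $A$.
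\endproclaim
\demo{Proof} Left multiplication is a faithful $*$-representation of $F$ on the Hilbert space $F$. So $F$ is a finite dimensional $C^*$-algebra. Let $e$ be its unit. For $a\in A$ we have $ea\in I$, hence $ea=e(ea)\in F$ and $ea=eae$. Taking adjoints shows that $e$ is central. \qed\enddemo

For $d\geq1$ let $\Lambda_d(p,r)$ be the set of $l\in\br^n$ such that $l_i-l_{i+1}$ is a non-negative integer for all $i<n$ with $i\neq p$, and, in case $r\geq1$,
$$l_n-l_1-d(n-p'-r')\in\{0,1,\dots,k-1\}\cup(k-1,\infty),\quad k=d\min(p',r').\tag 1.4$$
Here $p'$ is the number of $i\leq p$ with $l_i=l_1$, and $r'$ is the number of $i>p$ with $l_i=l_n$. The theorem of [EHW, J] says that the unitary weights for $A=\bc$ and signature $(p,r)$ form the set $\Lambda_1(p,r)$. It is stated in these coordinates in [PPST, \S 2]. For $r=0$ it is the classical theorem of the highest weight.

\proclaim{Proposition 1.5} For $A=M_d(\bc)$ and signature $(p,r)$, the weight $(l_1\Tr,\dots,l_n\Tr)$ is unitary if and only if $l\in\Lambda_d(p,r)$.
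\endproclaim
\demo{Proof} We have $\gl_n(A)=\gl_{nd}(\bc)$, with signature $(pd,rd)$. Let $\tilde l$ be obtained from $l$ by repeating each entry $d$ times. Then $l\in\Lambda_d(p,r)$ if and only if $\tilde l\in\Lambda_1(pd,rd)$. A highest weight vector for $\Cal B$ is an ordinary highest weight vector of weight $\tilde l$. Conversely, let $v$ be an ordinary highest weight vector of weight $\tilde l$ in a unitary module. The negative root vectors in the diagonal $d\times d$ blocks send $v$ to vectors of norm zero, so $v$ is a highest weight vector for $\Cal B$. \qed\enddemo

Let $\nu\geq1$ and let $Q=(q_{ij})$ be a $\nu\times\nu$ matrix with $|q_{ij}|=q_{ii}=q_{ij}q_{ji}=1$. The quantum torus $\bc_Q$ has generators $u_1^{\pm1},\dots,u_\nu^{\pm1}$ with
$$u_iu_j=q_{ij}u_ju_i,\qquad u_i^*=u_i^{-1}.\tag 1.6$$
The constant term $\kappa$ is a faithful positive trace. For $\nu=2$ we write $\bc_q$, with generators $s,t$ and $ts=qst$. Let $D_i$ be the degree derivation in $u_i$. The Lie algebra $\widehat{\gl_n(\bc_Q)}$ is the extension of $\gl_n(\bc_Q)$ by central elements $c_1,\dots,c_\nu$, with bracket
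$$[X,Y]=XY-YX+\sum_i\kappa\bigl(\Tr(D_i(X)Y)\bigr)c_i.\tag 1.7$$
Adjoining the $D_i$ gives $\widetilde{\gl_n(\bc_Q)}$. We let $\omega$ fix the $c_i$ and $D_i$, and we add these elements to $\Cal B$.

Since $c_i=[E_{11}(u_i),E_{11}(u_i^{-1})]$, every character of the Borel subalgebra kills $c_i$. So $\widehat{\gl_n(\bc_Q)}$ and $\gl_n(\bc_Q)$ have the same highest weight modules. A weight extends to the Borel subalgebra of $\widetilde{\gl_n(\bc_Q)}$ exactly when each $\lambda_i$ is a multiple of $\kappa$. Its values on the $D_i$, which we take to be real, do not affect the form.

\bigskip

\subhead\S 2. Free fields and hermitian forms\endsubhead

\medskip

Let $p,r\geq1$ and $\delta=\pm1$. In this section $\varepsilon$ consists of $p$ entries $1$ followed by $r$ entries $-\delta$. For $a\in M_{p\times r}(A)$ and $b\in M_{r\times p}(A)$ put
$$e(a)=-\delta\pmatrix 0&a\\0&0\endpmatrix,\qquad f(b)=\pmatrix 0&0\\b&0\endpmatrix.\tag 2.1$$
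Then $\omega(f(b))=e(b^*)$, and
$$[e(a),f(b)]=\delta\diag(-ab,ba),\qquad [[e(a),f(b)],f(c)]=\delta f(bac+cab).\tag 2.2$$
For a hermitian trace $\tau$, let $V(\tau)$ be induced from the character of the block upper triangular matrices which kills the $e(a)$ and sends $\diag(y,z)$ to $\delta\tau(\Tr z)$. It has highest weight $(0,\dots,0,\delta\tau,\dots,\delta\tau)$ and carries a contravariant form, constructed as in \S 1.

By the Poincar\'e-Birkhoff-Witt theorem, $V(\tau)$ is the symmetric algebra of $M_{r\times p}(A)$, with highest weight vector $1$. We call the degree the level. Write $x(b)$ for multiplication by $b$. Choose a basis $(b_\alpha)$ of $M_{r\times p}(A)$, and let $\partial_\alpha$ be the corresponding partial derivatives.

\proclaim{Proposition 2.3} The action on $V(\tau)$ is given by $f(b)=x(b)$ and
$$\aligned
\diag(y,z)&=\delta\tau(\Tr z)+\sum_\alpha x(zb_\alpha-b_\alpha y)\partial_\alpha,\\
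e(a)&=\sum_\alpha\tau(\Tr ab_\alpha)\partial_\alpha+\delta\sum_{\alpha,\beta}x(b_\alpha ab_\beta)\partial_\alpha\partial_\beta.
\endaligned\tag 2.4$$
\endproclaim
\demo{Proof} The first formula follows from $[\diag(y,z),f(b)]=f(zb-by)$. For the second, move $e(a)$ to the right in $e(a)f(b_1)\cdots f(b_N).1$, and then do the same with each commutator $[e(a),f(b_i)]$. By (2.2) each $i$ contributes $\tau(\Tr ab_i)$, and each pair $i<j$ contributes $\delta f(b_iab_j+b_jab_i)$, multiplied by the remaining factors. \qed\enddemo

For $p=r=\delta=1$, $A=\bc_q$ and $\tau=\mu\kappa$ these are the free field operators of [GZ, Theorem 2.12], up to a one-dimensional twist. By [GZ, Lemma 4.2 and Proposition 4.4], each of their modules $(\pi_{X,\mu},V)$ is $V(\mu\kappa)$ up to this twist, with the same form.

For $\sigma\in S_N$ and $y_1,\dots,y_N\in M_p(A)$, let $\tau_\sigma(y_1,\dots,y_N)$ be the product of the numbers $\delta^{k-1}\tau(\Tr y_{i_1}\cdots y_{i_k})$ over the cycles $(i_1\dots i_k)$ of $\sigma$. For $p=r=1$ the next formula is that of Jakobsen-Kac [JK2] (see [GZ, Lemma 4.5]).

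\proclaim{Lemma 2.5} Different levels are orthogonal, and
$$\bigl(f(a_1)\cdots f(a_N).1,\,f(b_1)\cdots f(b_N).1\bigr)=\sum_{\pi,\sigma\in S_N}\tau_\sigma(a_1^*b_{\pi(1)},\dots,a_N^*b_{\pi(N)}).\tag 2.6$$
\endproclaim
\demo{Proof} The first statement holds because $e(a)$ lowers the level by one. For (2.6), move $f(a_N)$ to the other side, apply (2.4), and use induction on $N$. The first order part of $e(a_N^*)$ gives the terms with $\sigma(N)=N$. A term with $\sigma(k)=N$ and $k<N$ contains the product $b_{\pi(k)}a_N^*b_{\pi(N)}$. Regarding this product as a single element, and deleting $N$ from its cycle, matches these terms bijectively with those given by the second order part. \qed\enddemo

For $p=r=1$ and $N=2$ the right hand side of (2.6) is
$$\tau(a_1^*b_1)\tau(a_2^*b_2)+\tau(a_1^*b_2)\tau(a_2^*b_1)+\delta\tau(a_1^*b_1a_2^*b_2)+\delta\tau(a_1^*b_2a_2^*b_1).\tag 2.7$$

The next result is known for functionals given by measures (see [JK1] and [S]). We include a proof which needs no measure.

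\proclaim{Proposition 2.8} Let $A$ be commutative, $\tau$ positive, $\delta=1$ and $\min(p,r)=1$. Then the form on $V(\tau)$ is positive semidefinite. It is positive definite if $\tau$ is faithful.
\endproclaim
\demo{Proof} Let $p=1$, so that the $a_i$ and $b_i$ are columns, with entries $a_{i\alpha}$ and $b_{i\alpha}$. Then
$$\tau(a_1^*b_1\cdots a_k^*b_k)=\sum_{\alpha_1,\dots,\alpha_k}\tau\bigl((a_{1\alpha_1}\cdots a_{k\alpha_k})^*\,b_{1\alpha_1}\cdots b_{k\alpha_k}\bigr)$$
is a positive semidefinite form on $(A^r)^{\otimes k}$. So each $\tau_\sigma(a_1^*b_1,\dots,a_N^*b_N)$ is a tensor product of such forms. Up to a positive factor, (2.6) is the restriction of their sum over $\sigma$ to symmetric tensors. If $\tau$ is faithful, the term $\sigma=1$ is definite.

The case $r=1$ reduces to this one by the automorphism $E_{ij}(a)\mapsto-E_{n+1-j,n+1-i}(a)$ and a one-dimensional twist. \qed\enddemo

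\proclaim{Proposition 2.9} Let $p=r=\delta=1$ and $A=\bc_q$ with $q\neq1$. For every $\mu>0$ the module $V(\mu\kappa)$ contains a vector $h$ of level two with $(h,h)<0$.
\endproclaim
\demo{Proof} Put $x_j=f(s^j)f(s^{-j}).1$ and $y_k=f(t^k)f(t^{-k}).1$. For $j,k\geq1$, (2.7) gives
$$\align(x_j,x_k)&=(y_j,y_k)=\mu^2\delta_{jk}+2\mu,\\
(x_j,y_k)&=\mu(q^{jk}+q^{-jk})=2\mu-\mu|1-q^{jk}|^2.\endalign$$
Let $c=|1-q|^2$ and fix an integer $N\geq12\mu/c$. There are arbitrarily large $m$ with $q^m$ arbitrarily close to $1$, and then $q^{m+1}$ is close to $q$. So we can choose, in this order, three disjoint sets $K,J,J_0$ of $N$ positive integers such that, for all $k\in K$,
$$|1-q^k|^2>\frac c2,\qquad|1-q^{jk}|^2>\frac c2\ \ (j\in J),\qquad|1-q^{jk}|^2<\frac c8\ \ (j\in J_0).$$
Set
$$h=\frac1N\Bigl(\sum_{j\in J}x_j+\sum_{k\in K}y_k-2\sum_{j\in J_0}x_j\Bigr).$$
The coefficients have sum zero, so the constant terms $2\mu$ cancel. Hence
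$$(h,h)<\frac{6\mu^2}N-2\mu\Bigl(\frac c2-\frac c4\Bigr)\leq0.\qed$$
\enddemo

\remark{Remark 2.10} For small $\mu$ three terms suffice: $x_1+y_1-2x_0$ has square norm $10\mu^2-2\mu|1-q|^2$. There is a gap in the last step of the proof of [GZ, Theorem 4.8], where a null vector is expanded in the powers $E_{21}(1)^i$ with $i\geq1$. A translation of the exponents can produce a factor $E_{21}(1)$ in one monomial, but in general not in all of them, so the term $i=0$ cannot be omitted. The $\widetilde{\gl_3(\bc_q)}$-modules of [Z1] contain $V(\mu\kappa)$, so they too fail to be unitarizable for $q\neq1$. The constructions of the modules and forms in these papers are not affected.
\endremark

\bigskip

\subhead\S 3. Positivity on level two\endsubhead

\medskip

In this section $A\neq0$ and $\tau$ is a faithful positive trace on $A$. For $x=x^*\in A$ and even $j\geq2$ put
$$m_j=\tau(x^j),\qquad R_j=\max\bigl(1,(m_j/\tau(1))^{1/j}\bigr).$$
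With $m_0=\tau(1)$, the Cauchy-Schwarz inequality gives $m_j^2\leq m_{j-2}m_{j+2}$. Hence $R_j$ is non-decreasing. We call $x$ {\it bounded} if $\sup_jR_j<\infty$.

\proclaim{Lemma 3.1} Let $B$ be a $*$-subalgebra of $A$, not necessarily unital, whose self-adjoint elements are bounded. Then $B$ embeds in a von Neumann algebra $M$ with a faithful normal finite trace extending $\tau$. Each element of $M$ is the strong$^*$ limit of a norm bounded net in $B$, which can be taken self-adjoint if the element is self-adjoint.
\endproclaim
\demo{Proof} Let $H$ be the Hilbert space completion of $\bc1+B$. Take $x=x^*\in B$ and $a\in\bc1+B$ with $\|a\|=1$. Since $\|x^ka\|^2\leq\|x^{2k}a\|$, for $k$ a power of $2$ we have
$$\|xa\|^{2k}\leq\|x^ka\|^2=\tau(x^{2k}aa^*)\leq m_{4k}^{1/2}\|aa^*\|.$$
Letting $k\to\infty$ gives $\|xa\|\leq\sup_jR_j$. So $B$ acts faithfully on $H$ by bounded left multiplications. Right multiplications are bounded as well, because $\|a^*\|=\|a\|$.

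Let $M$ be the weak closure of $B$. It is a von Neumann algebra with its own unit. The functional $y\mapsto(1,y1)$ is a normal trace on $M$. It is faithful because $M$ commutes with right multiplications. The last assertion is Kaplansky's density theorem. \qed\enddemo

We shall use the following fact twice. A von Neumann algebra $M$ with a finite positive trace which is at least $1$ on every non-zero projection is finite dimensional. Indeed, its unit is then a finite sum of minimal projections $g_i$, and $\dim g_iMg_j\leq1$.

\proclaim{Lemma 3.2} Let $B$ be a $*$-subalgebra of $A$, not necessarily unital, such that $\tau(x^4)\leq\tau(x^2)^2$ for all $x=x^*\in B$. Then $B$ is finite dimensional.
\endproclaim
\demo{Proof} Iteration gives $m_j^{1/j}\leq m_2^{1/2}$ when $j$ is a power of $2$. So Lemma 3.1 applies, and the inequality passes to the self-adjoint elements of $M$. For a non-zero projection $g$ it reads $\tau(g)\geq1$. \qed\enddemo

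By (2.7), the hypothesis of Lemma 3.2 holds when $\delta=-1$ and the form is positive semidefinite on level two. We now turn to $\delta=1$.

Write $A\otimes A=\Gamma_+\oplus\Gamma_-$ for the decomposition into symmetric and antisymmetric tensors. This is a $\bz/2\bz$-grading of the $*$-algebra $A\otimes A$. Define
$$\varphi(a\otimes b)=\tau(a)\tau(b),\qquad\beta(a\otimes b)=\tau(ab),\qquad T=\varphi+\beta.$$
Then $\varphi$ is a positive trace. For $X=\sum a_i\otimes b_i\in\Gamma_+$, the vector $\sum f(a_i)f(b_i).1$ has square norm $2T(X^*X)$, by (2.7). So positivity on level two means that
$$T(X^*X)\geq0\quad\text{for all }X\in\Gamma_+.\tag 3.3$$
We assume (3.3) for the rest of this section. Then $|X|=T(X^*X)^{1/2}$ is a seminorm on $\Gamma_+$. For $W\in\Gamma_-$ put $N(W)=\varphi((WW^*)^2)$, and note that $N(W^*)=N(W)$.

\proclaim{Lemma 3.4} For $W,Z\in\Gamma_-$ we have $|WZ|^2\leq12(N(W)+N(Z))$.
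\endproclaim
\demo{Proof} Since $\tau(acbd)=\tau(cbda)$, we have $\beta(XY)=\pm\beta(YX)$ for $X\in\Gamma_\pm$ and all $Y$. Suppose first that $W$ and $Z$ are self-adjoint. Then
$$\beta(W^4)=\beta(Z^4)=0,\qquad\beta(Z^2W^2)=\beta(W^2Z^2)=-\beta(ZW^2Z).$$
Therefore $\beta$ cancels in the following sum:
$$\align2|WZ|^2+|W^2+Z^2|^2&=\varphi(W^4)+\varphi(Z^4)+4\varphi(W^2Z^2)\\
&\leq3\bigl(\varphi(W^4)+\varphi(Z^4)\bigr).\endalign$$
So $|WZ|^2\leq\frac32(N(W)+N(Z))$ in this case.

In general write $W=W_1+iW_2$ and $Z=Z_1+iZ_2$ with self-adjoint $W_j,Z_j\in\Gamma_-$. We have $\varphi(W_1^2W_2^2)\geq0$ and $W_1^2+W_2^2=\frac12(WW^*+W^*W)$. Hence
$$N(W_1)+N(W_2)\leq\varphi\bigl((W_1^2+W_2^2)^2\bigr)\leq N(W),$$
and likewise for $Z$. The lemma now follows from $|WZ|^2\leq4\sum_{j,k}|W_jZ_k|^2$. \qed\enddemo

\proclaim{Lemma 3.5} Every self-adjoint $x\in I(A)$ is bounded.
\endproclaim
\demo{Proof} Let $\Gamma_-^2$ be the span of the products of two elements of $\Gamma_-$. Then $\Gamma_-\oplus\Gamma_-^2$ is an ideal of $A\otimes A$. Modulo this ideal $b\otimes1\equiv1\otimes b$, so
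$$[a,b]\otimes1\equiv[a\otimes1,1\otimes b]=0.$$
Thus the ideal contains $h=x\otimes x$. As $h$ is symmetric, it is a finite sum $\sum_iW_iZ_i$ with $W_i,Z_i\in\Gamma_-$. For every $k\geq1$ we get
$$h^{2k+1}=\sum_i(h^kW_i)(Z_ih^k).$$

Fix $W\in\Gamma_-$ and put $P=WW^*$. Three applications of the Cauchy-Schwarz inequality for $\varphi$ give
$$\align N(h^kW)=\varphi(h^{2k}Ph^{2k}P)&\leq\varphi(h^{4k}P^2)\leq\varphi(h^{6k})^{1/2}\varphi(h^{2k}P^4)^{1/2}\\
&\leq\varphi(h^{6k})^{1/2}\varphi(h^{4k})^{1/4}\varphi(P^8)^{1/4}.\endalign$$
Now $\varphi(h^j)=m_j^2$ and $N(Z_ih^k)=N(h^kZ_i^*)$. Also $|h^{2k+1}|^2=m_{4k+2}^2+m_{8k+4}$. By Lemma 3.4 and the triangle inequality, there is a constant $C$, independent of $k$, such that
$$m_{8k+4}\leq C\,m_{6k}\,m_{4k}^{1/2}.$$
Since $R_j\geq1$ is non-decreasing, it follows that
$$R_{8k}^{8k}\leq R_{8k+4}^{8k+4}\leq C_1R_{6k}^{8k}$$
for a constant $C_1\geq1$. Put $k_0=4$ and $k_{j+1}=\lfloor4k_j/3\rfloor$. Then $6k_{j+1}\leq8k_j$, so
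$$R_{6k_{j+1}}\leq C_1^{1/(8k_j)}R_{6k_j}.$$
Moreover $k_{j+1}\geq7k_j/6$, so $\sum_j1/k_j$ converges. Hence the $R_j$ are bounded. \qed\enddemo

\proclaim{Theorem 3.6} Suppose that a unital $*$-algebra $A$ has a faithful positive trace satisfying {\rm(3.3)}. Then $A$ is the direct sum of a commutative $*$-algebra and finitely many matrix algebras.
\endproclaim
\demo{Proof} Put $I=I(A)$. By Lemma 3.5 we may apply Lemma 3.1 to $B=I$. For $X=\sum(a_i\otimes b_i+b_i\otimes a_i)$, the number $T(X^*X)$ is a polynomial in traces of words in the $a_i$, $b_i$ and their adjoints. So (3.3) passes to the symmetric tensors in the algebraic tensor product $M\otimes M$.

Let $z\in M$ be the complement of the largest central projection $z_0$ for which $z_0M$ is commutative. We claim that $\tau(g)\geq1$ for every non-zero projection $g\leq z$.

If $g$ is central, then $gM$ is not commutative and so contains a non-central projection. We may therefore assume that $g$ is not central, so that $gM(1-g)\neq0$. Polar decomposition gives a partial isometry $u\neq0$ with $g_1=uu^*\leq g$ and $g_2=u^*u\leq1-g$. Consider the symmetric tensor corresponding to a $2\times2$ determinant,
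$$X=g_1\otimes g_2+g_2\otimes g_1-u\otimes u^*-u^*\otimes u.$$
It satisfies $X^*X=2X$. Put $c=\tau(g_1)=\tau(g_2)>0$. Since $\tau(u)=0$, we have $\varphi(X)=2c^2$ and $\beta(X)=-2c$. Thus (3.3) gives $4c(c-1)\geq0$, and $\tau(g)\geq c\geq1$. This proves the claim, and so $zM$ is finite dimensional.

Let $F$ be the ideal of $I$ generated by the commutators of elements of $I$. It is a $*$-ideal of $I$ contained in $zM$. By Lemma 1.3, $A=F\oplus C$, where $F$ is a finite sum of matrix algebras. The $*$-ideal $I'=I\cap C$ of $C$ is commutative and contains all commutators of $C$.

It remains to show that $C$ is commutative. For $a\in C$ and $x,y\in I'$ we have
$$(ax)y=y(ax)=(ya)x=x(ya)=(yx)a=y(xa)=(xa)y.$$
So $[a,x]y=0$. Taking $y=[a,x]^*$ and using faithfulness, we get $[a,x]=0$. Hence every commutator $w=[a,b]$ in $C$ is central. Then $\tau(w^*w)=\tau([w^*a,b])=0$, and so $w=0$. \qed\enddemo

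\bigskip

\subhead\S 4. Conditions for unitarity\endsubhead

\medskip

For the signature $(p,r)$ put $\eta_i=0$ if $i\leq p$, and $\eta_i=1$ if $i>p$. We can now prove the main result.

\proclaim{Theorem 4.1} Let $A$ be a unital $*$-algebra and let $\lambda$ be a weight for $\gl_n(A)$.

{\rm(i)} If $\varepsilon$ changes sign at least twice, then $\lambda$ is unitary if and only if $\lambda_1=\dots=\lambda_n$.

{\rm(ii)} Let $\varepsilon$ have signature $(p,r)$. If $\min(p,r)=1$ and $n\geq3$, assume that $A/I(A)$ is zero or spanned by unitary elements. Then $\lambda$ is unitary if and only if
$$\lambda_i=\theta+\sum_{k=1}^ml_i^{(k)}\Tr\rho_k+\eta_i\psi\qquad(1\leq i\leq n),\tag 4.2$$
where $\theta$ is a hermitian trace, $m\geq0$, each $\rho_k:A\to M_{d_k}(\bc)$ is an irreducible $*$-representation, $l^{(k)}\in\Lambda_{d_k}(p,r)$, and $\psi$ is a positive functional on $A/I(A)$ which is zero unless $\min(p,r)=1$.
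\endproclaim
\demo{Proof} The listed weights are unitary by Lemma 1.2 and Propositions 1.5 and 2.8.

Conversely, let $\lambda$ be unitary, and let $v$ be the highest weight vector of the corresponding unitary module. For $i<j$ put $\tau_{ij}=\varepsilon_i\varepsilon_j(\lambda_i-\lambda_j)$. Then
$$(E_{ji}(a)v,E_{ji}(a)v)=\tau_{ij}(a^*a),$$
so $\tau_{ij}$ is a positive trace. If $i<j<k$ and $\varepsilon_i=\varepsilon_k=-\varepsilon_j$, then $\tau_{ij}+\tau_{jk}+\tau_{ik}=0$, and all three traces vanish. Applying this to any three consecutive runs of equal signs proves (i).

For (ii) we first reduce to the commutative case. By Lemma 1.2 we may assume that $\lambda_1=0$ and that $\bigcap_{i<j}\rad\tau_{ij}=0$. Then $\sum_{i<j}\tau_{ij}$ is a faithful positive trace.

Restrict to two indices $i<j$. The form on $V(\tau_{ij})$ for $\gl_2(A/\rad\tau_{ij})$, with $\delta=-\varepsilon_i\varepsilon_j$, is positive semidefinite. If $\varepsilon_i=\varepsilon_j$, then $A/\rad\tau_{ij}$ is finite dimensional, by (2.7) and Lemma 3.2. If $\varepsilon_i\neq\varepsilon_j$, then its commutator ideal is finite dimensional, by Theorem 3.6. Since $A$ embeds in the product of these quotients, $I(A)$ is finite dimensional.

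By Lemma 1.3, $A$ is the direct sum of a commutative algebra and finitely many matrix algebras. The restriction of $\lambda$ to each summand is unitary. On the matrix algebras it has the required form, by Proposition 1.5. So from now on $A$ is commutative, and we are done whenever $A$ is finite dimensional.

Let $B$ be the intersection of the ideals $\rad\tau_{ij}$ with $\varepsilon_i=\varepsilon_j$. It has finite codimension. If $r=0$, then $B=0$ and we are done. If $r\geq1$, put $\tau=\tau_{p,p+1}$. Then $\lambda_i=\eta_i\tau$ on $B$, and hence $B\cap\rad\tau=0$.

Suppose that $p,r\geq2$. For $b\in B$ and $i<j$ with $\varepsilon_i=\varepsilon_j$, the vector $E_{ji}(b)v$ has norm zero. So a block diagonal matrix $\diag(y,z)$ with entries in $B$ acts on $v$ by the scalar $\tau(\Tr z)$. The proof of (2.6), with $\delta=1$, therefore applies to $v$ and to matrices with entries in $B$. Let $e_{ij}$ denote the $r\times p$ matrix units, and for $x=x^*\in B$ put
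$$\xi=f(xe_{11})f(xe_{22})v-f(xe_{12})f(xe_{21})v.$$
By (2.6), each of the two terms has square norm $\tau(x^2)^2$, and their inner product is $\tau(x^4)$. Thus
$$0\leq(\xi,\xi)=2\tau(x^2)^2-2\tau(x^4).$$
Lemma 3.2, applied in $A/\rad\tau$, shows that $B$ is finite dimensional. Hence so is $A$.

Finally suppose that $\min(p,r)=1$. If $n=2$, take $\psi=\tau$. If $n\geq3$, then $A$ is spanned by unitaries, so every positive functional extends to the enveloping $C^*$-algebra $C(\Omega)$ of $A$. Thus the $\tau_{ij}$ are positive Radon measures on the compact space $\Omega$. Those with $\varepsilon_i=\varepsilon_j$ are supported on a finite set $\Omega_0$.

Every bounded Borel function on $\Omega$ is the limit, almost everywhere for $\sum\tau_{ij}$, of a uniformly bounded sequence of functions coming from $A$. By dominated convergence and the polynomial description of the form in \S 1, $\lambda$ is a unitary weight for the algebra of bounded Borel functions. We may now restrict it by the characteristic function of a point $\chi\in\Omega_0$. This gives
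$$(\lambda_1(\{\chi\}),\dots,\lambda_n(\{\chi\}))\in\Lambda_1(p,r).$$
On $\Omega\setminus\Omega_0$ we have $\lambda_i=\eta_i\tau$. Taking for $\psi$ the restriction of $\tau$ to this set, we obtain (4.2). \qed\enddemo

\remark{Remark 4.3} The assumption on $A/I(A)$ was used only in the last two paragraphs. Without it, the proof still shows that the unitary weights are the sums of a weight (4.2) and a unitary weight for $A/I(A)$. We do not know whether the assumption can be removed for commutative $A$. It holds for all $C^*$-algebras, all group algebras and all the algebras (1.6). A noncommutative quantum torus satisfies it for any involution, since some commutator is invertible and so $I(A)=A$.
\endremark

\medskip

Next we decide when the whole polynomial module is unitarizable. On each level the form (11) of [S] is a positive multiple of (2.6), with $\tau$ equal to $\gamma_0$ times the given tracial state. So the following result also answers the question in [S, \S 4].

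\proclaim{Corollary 4.4} Let $A$ be any unital $*$-algebra, and let $p=r=\delta=1$. The form on $V(\tau)$ is positive definite if and only if
$$A=C\oplus M_{d_1}(\bc)\oplus\dots\oplus M_{d_m}(\bc),\qquad\tau=\psi\oplus\mu_1\Tr\oplus\dots\oplus\mu_m\Tr,$$
where $C$ is commutative (possibly zero), $\psi$ is positive and faithful, and $\mu_k>d_k-1$ for all $k$.
\endproclaim
\demo{Proof} If the form is positive definite, then $\tau$ is positive and faithful, and Theorem 3.6 gives the decomposition of $A$. For such a decomposition, $V(\tau)$ with its form is the tensor product of the modules for the summands. The factor for $C$ is definite by Proposition 2.8.

For $(M_d(\bc),\mu\Tr)$, identify level $N$ with the operators on $(\bc^d)^{\otimes N}$ which commute with $S_N$. Then (2.6) is a positive multiple of $\Tr(ZX^*Y)$, where $Z=\sum_\sigma\mu^{c(\sigma)}\sigma$ and $c(\sigma)$ is the number of cycles. By Jucys' formula [Ju], $Z$ acts on the irreducible $S_N$-module of shape $\gamma$ by the scalar $\prod_{(i,j)\in\gamma}(\mu+j-i)$. The shapes which occur are those with at most $d$ rows. These scalars are all positive if $\mu>d-1$, and the one-column shapes show that this condition is necessary. \qed\enddemo

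\proclaim{Corollary 4.5} {\rm(i)} Theorem 4.1 lists all unitarizable irreducible highest weight modules of $\widehat{\gl_n(\bc_Q)}$. If $\bc_Q$ is not commutative, then $\psi=0$. If some $q_{ij}$ is not a root of unity, all these modules are one-dimensional.

{\rm(ii)} Let $l\in\br^n$ be non-constant. The irreducible $\widetilde{\gl_n(\bc_Q)}$-module of highest weight $(l_1\kappa,\dots,l_n\kappa)$ is unitarizable if and only if all $q_{ij}=1$, $\varepsilon$ has a signature $(p,r)$ with $\min(p,r)=1$, and
$$l_1=\dots=l_p<l_{p+1}=\dots=l_n.$$

{\rm(iii)} The module $(\pi_{X,\mu},V)$ of {\rm[GZ]} is unitarizable if and only if $q=1$ and $\mu>0$.
\endproclaim
\demo{Proof} If $\bc_Q$ is not commutative, then $I(\bc_Q)=\bc_Q$. In a representation of dimension $d$, taking determinants in (1.6) gives $q_{ij}^d=1$. This proves (i).

A non-zero multiple of the faithful trace $\kappa$ cannot vanish on an ideal of finite codimension. So in (4.2) we have $l_i=l_j$ whenever $\eta_i\psi=\eta_j\psi$. For a non-constant unitary weight this forces $\psi\neq0$. Together with the positivity of $\tau_{p,p+1}$, it gives the conditions in (ii). They are sufficient by Proposition 2.8.

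Part (iii) follows from Propositions 2.8 and 2.9, since $f(1).1$ has square norm $\mu$. \qed\enddemo

\bigskip

\subhead\S 5. Modules of positive energy\endsubhead

\medskip

In this section $A=\bc_Q$, and some $q_{ij}$ is not a root of unity. Thus $A$ has no non-zero quotient which is finite dimensional or commutative. The opposite algebra is a quantum torus of the same kind. A module is called unitary if it has a positive definite contravariant form.

\proclaim{Lemma 5.1} Let $V_0$ be a pre-Hilbert space, and let $\Phi:A\to\operatorname{End}V_0$ be a Lie algebra homomorphism such that $\Phi(1)$ is a scalar $\mu$. Suppose that
$$\sum_{j,k}(w_j,\Phi(a_ka_j^*)w_k)\geq0\tag 5.2$$
for all finite families $a_j\in A$ and $w_j\in V_0$. Then each $\Phi(a)$ is bounded, $\Phi(a^*)=\Phi(a)^*$, and $\Phi$ vanishes on commutators.
\endproclaim
\demo{Proof} We may assume $V_0\neq0$. Each functional $a\mapsto(w,\Phi(a)w)$ is positive. So it is hermitian and extends, with norm $\mu(w,w)$, to the enveloping $C^*$-algebra $\frak A$ of $A$. By polarization $\Phi$ extends to a bounded $*$-preserving map from $\frak A$ to the bounded operators on the completion $H$ of $V_0$.

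It extends further to a weak$^*$ continuous map on the von Neumann algebra $M=\frak A^{**}$. This extension is a Lie homomorphism, because multiplication is weak$^*$ continuous in each variable. By Kaplansky's theorem, (5.2) holds for $a_j\in M$ and $w_j\in H$.

Since $A$ has no finite dimensional representation, $M$ has no finite type I summand. Hence for every $d$ the unit of $M$ is a sum of $d$ equivalent orthogonal projections. Fix $d>\max(\mu,1)$ and matrix units $e_{ij}\in M$ with $e_{11}+\dots+e_{dd}=1$.

The resulting bounded representation of $\frak{sl}_d(\bc)$ integrates to $SU(d)$, so $H$ is a Hilbert sum of finite dimensional irreducible modules. Suppose that one of them is non-trivial. Let $w$ be its unit highest weight vector, with $\Phi(e_{ii})w=l_iw$. Then $l_1\geq\dots\geq l_d$, $\sum l_i=\mu$ and $m=l_1-l_d\geq1$. The vector $w'=\Phi(e_{d1})w$ satisfies $(w',w')=m$ and $\Phi(e_{11})w'=(l_1-1)w'$. Apply (5.2) with
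$$a_1=e_{d1},\quad a_2=e_{11},\quad w_1=w,\quad w_2=-w'/m.$$
We obtain
$$0\leq l_d+\frac{l_1-1}m-2=(l_d-1)\Bigl(1+\frac1m\Bigr).$$
So $l_d\geq1$ and $\mu\geq d$, a contradiction.

Thus the Lie ideal $\ker\Phi$ contains all $e_{ii}-e_{jj}$. It then contains the spaces $e_{ii}Me_{jj}$ for $i\neq j$. These generate the Lie algebra $[M,M]$, as in any matrix algebra over a unital ring. \qed\enddemo

\proclaim{Theorem 5.3} Let $V$ be a unitary $\widehat{\gl_n(\bc_Q)}$-module, where some entry of $Q$ is not a root of unity, and let $\varepsilon_i\neq\varepsilon_j$. Suppose that $E=E_{jj}(1)-E_{ii}(1)$ and $c_1,\dots,c_\nu$ are diagonalizable on $V$, and that the eigenvalues of $E$ are bounded below. Then $E_{kl}(a)V=0$ for all $k\neq l$ and all $a\in\bc_Q$.
\endproclaim
\demo{Proof} The Lie ideal generated by $E_{ij}(A)$ and $E_{ji}(A)$ contains all $E_{kl}(A)$ with $k\neq l$. So we may assume $n=2$, $i=1$ and $j=2$. We use the notation (2.1) with $\delta=1$.

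Let $V_0$ be the space of all vectors killed by $e(A)$ on which $E$ and the $c_k$ act by given real scalars $\mu$ and $\gamma_k$. It is stable under $E_{11}(A)$ and $E_{22}(A)$. We first show that $f(A)V_0=0$.

Assume $V_0\neq0$. For $w\in V_0$ and $u=u_1^{b_1}\cdots u_\nu^{b_\nu}$, (1.7) gives
$$(f(u)w,f(u)w)=\Bigl(\mu+\sum_kb_k\gamma_k\Bigr)(w,w).$$
This is non-negative for all $b\in\bz^\nu$, so all $\gamma_k=0$. Computing the square norm of $\sum f(a_j)w_j$ for $w_j\in V_0$, we then get
$$\sum_{j,k}\bigl(w_j,(E_{22}(a_ka_j^*)-E_{11}(a_j^*a_k))w_k\bigr)\geq0.\tag 5.4$$

Let $P:A\to A$ be the linear map which fixes the central monomials and kills the other monomials. It vanishes on commutators, since two monomials with central product commute. For a monomial $a$, the element $u^*au$ is $a$ times a character of $b$. So for every $a\in A$, the average of $u^*au$ over $b\in\{1,\dots,L\}^\nu$ tends to $Pa$ as $L\to\infty$, within a fixed finite dimensional space.

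Replace each $a_j$ by $a_ju$ in (5.4) and average. We find that the Lie homomorphism
$$\Phi(a)=\bigl(E_{22}(a)-E_{11}(Pa)\bigr)|_{V_0}$$
satisfies (5.2), and $\Phi(1)=\mu$. Every non-central monomial $a$ is a multiple of a commutator $[u^*,au]$. By Lemma 5.1, $E_{22}(a)V_0=0$ for such $a$. Similarly, replace $a_j$ by $ua_j$ and apply the lemma to the map $E_{22}(Pa)-E_{11}(a)$ on the opposite algebra. This gives $E_{11}(a)V_0=0$ for non-central monomials $a$.

Consequently $[e(a),f(b)]$ acts on $V_0$ as $\Phi(ab)$. By Lemma 5.1, $\Phi(ab)=\Phi(ba)$, and the operators $\Phi(a)$ generate a commutative unital $C^*$-algebra $\frak C$. The computation leading to (2.7) now applies with $\Phi$ in place of $\tau$. For $X=\sum a_k\otimes b_k\in\Gamma_+$ and $w\in V_0$, it shows that $\sum f(a_k)f(b_k)w$ has square norm $2(w,T_\Phi(X^*X)w)$, where
$$T_\Phi(a\otimes b)=\Phi(a)\Phi(b)+\Phi(ab).$$
So $T_\Phi(X^*X)$ is a positive element of $\frak C$. For each character $\chi$ of $\frak C$, the functional $\tau=\chi\circ\Phi$ is therefore a positive trace satisfying (3.3). By Theorem 3.6, $A/\rad\tau$ is the sum of a commutative algebra and a finite dimensional algebra, and so it is zero. Hence $\Phi=0$, and $(f(a)w,f(a)w)=(w,\Phi(a^*a)w)=0$. This proves that $f(A)V_0=0$.

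The operators $e(a)$ lower the eigenvalues of $E$ by $2$, and these eigenvalues are bounded below. If $e(A)V\neq0$, there are therefore a joint eigenvector $w'$ of $E$ and the $c_k$, and an element $a\in A$, such that $w=e(a)w'$ is non-zero and $e(A)w=0$. But then $(w,w)=(w',f(a^*)w)=0$, by the first part of the proof. So $e(A)V=0$, and by contravariance $f(A)V=0$. \qed\enddemo

\bigskip

\Refs
\widestnumber\key{AABGP}

\ref\key AABGP\by B. Allison, S. Azam, S. Berman, Y. Gao and A. Pianzola\paper Extended affine Lie algebras and their root systems\jour Mem. Amer. Math. Soc.\vol 126\issue 603\yr 1997\endref

\ref\key BGK\by S. Berman, Y. Gao and Y. Krylyuk\paper Quantum tori and the structure of elliptic quasi-simple Lie algebras\jour J. Funct. Anal.\vol 135\yr 1996\pages 339--389\endref

\ref\key CP\by V. Chari and A. Pressley\paper Unitary representations of the maps $S^1\to su(N,1)$\jour Math. Proc. Cambridge Philos. Soc.\vol 102\yr 1987\endref

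\ref\key CT\by F. Chen and S. Tan\paper Integrable representations for extended affine Lie algebras coordinated by quantum tori\jour J. Lie Theory\vol 23\yr 2013\pages 383--405\endref

\ref\key EHW\by T. Enright, R. Howe and N. Wallach\paper A classification of unitary highest weight modules\inbook Representation Theory of Reductive Groups, Progr. Math. 40\publ Birkh\"auser\yr 1983\pages 97--143\endref

\ref\key GZ\by Y. Gao and Z. Zeng\paper Hermitian representations of the extended affine Lie algebra $\widetilde{\gl_2(\bc_q)}$\paperinfo arXiv:math/0512046\endref

\ref\key J\by H. P. Jakobsen\paper Hermitian symmetric spaces and their unitary highest weight modules\jour J. Funct. Anal.\vol 52\yr 1983\pages 385--412\endref

\ref\key JK1\by H. P. Jakobsen and V. G. Kac\paper A new class of unitarizable highest weight representations of infinite-dimensional Lie algebras\inbook Lecture Notes in Phys. 226\publ Springer\yr 1985\pages 1--20\endref

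\ref\key JK2\by H. P. Jakobsen and V. G. Kac\paper A new class of unitarizable highest weight representations of infinite-dimensional Lie algebras, II\jour J. Funct. Anal.\vol 82\yr 1989\pages 69--90\endref

\ref\key JN\by B. Janssens and K.-H. Neeb\paper Norm continuous unitary representations of Lie algebras of smooth sections\paperinfo arXiv:1302.2535\endref

\ref\key Ju\by A.-A. A. Jucys\paper Symmetric polynomials and the center of the symmetric group ring\jour Rep. Math. Phys.\vol 5\yr 1974\pages 107--112\endref

\ref\key PPST\by P. Pand\v zi\'c, A. Prli\'c, V. Sou\v cek and V. Tu\v cek\paper Unitary highest weight modules for $\frak{su}(p,q)$ and $\frak{so}^*(2n)$ with fixed integral infinitesimal character\paperinfo arXiv:2604.20566\endref

\ref\key S\by P. \'Sniady\paper Quadratic bosonic and free white noises\paperinfo arXiv:math-ph/0303048\endref

\ref\key T\by M. Takesaki\book Theory of Operator Algebras I\publ Springer\yr 1979\endref

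\ref\key Z1\by Z. Zeng\paper Unitary representations of the extended affine Lie algebra $\widetilde{\gl_3(\bc_q)}$\jour Pacific J. Math.\vol 233\issue 2\yr 2007\endref

\ref\key Z2\by Z. Zeng\paper A class of irreducible modules for the extended affine Lie algebra $\widetilde{\gl_l(\bc_q)}$\paperinfo arXiv:0904.1045\endref

\endRefs

\enddocument
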